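\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of stability for a coupled wave-Klein-Gordon system with non-compactly supported initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ We give a short proof of a theorem of Q.~Zhang on global existence, sharp decay and scattering for a semilinear wave-Klein-Gordon system in three space dimensions. The wave component appears undifferentiated in the nonlinearities, and the data need not have compact support. By Green's identity, the source of the wave equation is a divergence up to cubic terms, so the standard energy inequality controls the wave component itself. One Sobolev inequality, on hyperboloids translated in time, gives the decay on both sides of the light cone. The theorem then follows from a bilinear estimate and Picard iteration. The proof also lowers the decay required of the data by two powers of $|x|$.

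\section{Introduction}\label{s1}

This paper concerns the system
\begin{equation}\label{sys}
\begin{split}
-\Box u&=F_u:=P_0uv+P_1^\alpha\p_\alpha u\,v+P_0^\alpha u\,\p_\alpha v+P_1^{\alpha\beta}\p_\alpha u\,\p_\beta v,\\
-\Box v+v&=F_v:=Q_0uv+Q_1^\alpha\p_\alpha u\,v
\end{split}
\end{equation}
in $\R^{1+3}$, with data
\begin{equation}\label{data}
(u,\p_tu,v,\p_tv)|_{t=2}=(u_0,u_1,v_0,v_1).
\end{equation}
The coefficients are arbitrary constants, $\Box=\p_\alpha\p^\alpha=-\p_t^2+\Delta$, and repeated indices are summed.

Quadratic wave equations in $\R^{1+3}$ can blow up for small data \cite{J81}, but have small global solutions under the null condition \cite{K86,Ch}. Systems that couple them to Klein-Gordon equations were studied by Bachelot \cite{Bac}, Georgiev \cite{Ge}, Tsutsumi \cite{Ts}, Katayama \cite{Ka}, and LeFloch and Ma \cite{LM}, among others. Katayama allows an undifferentiated wave component when its own equation is in divergence form. For compactly supported data, Dong and Wyatt \cite{DW} and Dong \cite{D1} removed this structural assumption; \cite{D1} also allows $\p v$ in $F_v$, which we do not consider.

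The closest earlier work is that of Zhang \cite{Z}, who proved global existence, sharp decay and scattering for \eqref{sys}-\eqref{data} with polynomially decaying data. Following Huneau and Stingo \cite{HS}, that proof runs one bootstrap argument outside the light cone and another inside it. It uses Tsutsumi's transformation $u\mapsto u+F_u$, estimates for null forms, and conformal energies on three families of hypersurfaces, with growth rates depending on the order. Our purpose is to prove Zhang's theorems without this apparatus.

We write $A\lesssim B$ if $A\le CB$, with $C$ depending only on the integer $N$ below and on the coefficients in \eqref{sys}. We write $A\sim B$ if $A\lesssim B\lesssim A$, and $\jx=(1+|x|^2)^{1/2}$.

\bigskip

\noindent{\bf Major difficulties and key ideas.} The first difficulty is that the energy controls $\p u$, whereas the nonlinearities contain $u$. We use Green's identity in the form
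\begin{equation}\label{green}
\phi\psi=\p_\alpha\big(\phi\,\p^\alpha\psi-\psi\,\p^\alpha\phi\big)+\phi\,(-\Box\psi+\psi)+\psi\,\Box\phi .
\end{equation}
If $\phi$ is a derivative of $u$ and $\psi$ is a derivative of $v$, the last two terms are cubic. Thus \emph{every} term of $F_u$ is a divergence up to cubic terms. It follows that $u$ is a sum of first derivatives of finite energy waves, and it obeys the estimates that the energy gives for such derivatives. The cubic terms need only H\"older's inequality. No conformal energy, scaling vector field or null form estimate is used.

The second difficulty is that hyperboloids centred at the origin do not reach the exterior of the light cone. We therefore fix no foliation, and bound the energy flux through all $1$-Lipschitz graphs at once. Each point lies on a hyperboloid translated backward in time by $R\sim1+(|x|-t)_+$, whose tangent fields are $x_a\p_t+(t+R)\p_a$. We give every translation the weight $1+(|x|-t)_+$. The Sobolev inequality on half a ball in this hyperboloid then yields the sharp decay rates at every point of space-time.

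Several ingredients are borrowed. Identity \eqref{green} can be seen as Tsutsumi's transformation \cite{Ts,DW}, followed by writing the resulting null form as a divergence. Solving a wave equation in divergence form by potentials is a device used in \cite{Ka}, and divergence structures of null forms are exploited in this way in two dimensions in \cite{D2,DMY}. Sobolev inequalities on hyperboloids go back to Klainerman \cite{K85}; for versions with boosts only, see \cite{LM,Wo}. Exterior weights appear in \cite{K93,HS,Z}. Estimate \eqref{ghost} below is a form of the Klein-Gordon version \cite{D2} of Alinhac's ghost weight estimate \cite{Al}. As in \cite{D2}, we iterate in a norm that includes the source terms, and we use iteration because our Sobolev inequality looks into the future.

\bigskip

We now state the results. For $k\ge0$ put
\[
|\vec\nabla^k\vec u_0|:=|\nabla^{k+1}u_0|+|\nabla^ku_1|,\qquad |\vec\nabla^k\vec v_0|:=|\nabla^{k+1}v_0|+|\nabla^kv_1|.
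\]

\begin{thm}\label{thm1}
Let $N\ge9$ be an integer, $\lambda\ge0$, and $\lambda_k:=k+1+\lambda$. There is $\epsilon_0>0$ with the following property. If $0<\epsilon<\epsilon_0$ and
\begin{equation}\label{small}
\big\|\jx^{\lambda}|u_0|+\jx^{\lambda_N}|v_0|\big\|_{L^2(\R^3)}+\sum_{k=0}^N\big\|\jx^{\lambda_k}|\vec\nabla^k\vec u_0|+\jx^{\lambda_N}|\vec\nabla^k\vec v_0|\big\|_{L^2(\R^3)}\le\epsilon,
\end{equation}
then \eqref{sys}-\eqref{data} has a global solution $u,v\in C([2,\infty);H^{N+1})\cap C^1([2,\infty);H^N)$, and
\[
|u(t,x)|\lesssim\epsilon\langle t+|x|\rangle^{-1}\langle t-|x|\rangle^{-\frac12},\qquad |v(t,x)|\lesssim\epsilon\langle t+|x|\rangle^{-\frac32}.
\]
\end{thm}

Let ${\bf H}^l:=H^{l+1}\times H^l$ and ${\bf H}_l:=(\dot H^{l+1}\cap\dot H^1)\times H^l$, all spaces being on $\R^3$.

\begin{thm}\label{thm2}
For the solution in Theorem \ref{thm1}, there are a free wave $u^*$ with data in ${\bf H}_{N-1}$ and a free Klein-Gordon field $v^*$ with data in ${\bf H}^N$ such that
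\[
\lim_{t\to\infty}\Big(\|(u,\p_tu)-(u^*,\p_tu^*)\|_{{\bf H}_{N-1}}+\|(v,\p_tv)-(v^*,\p_tv^*)\|_{{\bf H}^{N}}\Big)=0.
\]
If $P_0^\alpha=P_1^{\alpha\beta}=0$ for all $\alpha,\beta$, the same holds with ${\bf H}_N$ in place of ${\bf H}_{N-1}$.
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{Z}. There it is assumed that $\lambda\ge2$, and scattering is proved in ${\bf H}_{N-1}\times{\bf H}^{N-1}$, or in ${\bf H}_N\times{\bf H}^N$ when $F_u=P_0uv$.

Section \ref{s2} contains three linear estimates. Theorem \ref{thm1} is proved in Section \ref{s3} and Theorem \ref{thm2} in Section \ref{s4}. The only results used without proof are the Sobolev embeddings, Hardy's inequality in $\R^3$, and the basic theory of the linear equations (existence, uniqueness, finite speed of propagation and Duhamel's formula).

\section{Preliminaries}\label{s2}

\subsection{Notations}

It suffices to treat $\lambda=0$. We also move the initial time to $t=0$, which changes $\langle t\pm|x|\rangle$ only by bounded factors. On $[0,\infty)\times\R^3$ put $r=|x|$ and
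\[
\tau=1+t,\qquad \rho=1+t+r,\qquad q=1+|t-r|,\qquad \omega=1+(r-t)_+ .
\]
We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, and $L^aL^b$ for $L^a([0,\infty);L^b(\R^3))$. Let $\mathscr C$ be the space of smooth functions on $[0,\infty)\times\R^3$ that vanish for $r\ge t+M$, for some $M$ depending on the function.

We use the translations $\p_\alpha$ and the boosts $L_a=x_a\p_t+t\p_a$, $a=1,2,3$. They commute with $\Box$. A \emph{word} $I$ is a finite sequence of these vector fields. We denote its length by $|I|$, the number of translations in it by $p(I)$, and its product by $\Gamma^I$. We write $L^I$ for a product of boosts alone.

\emph{Only words with at most $N-2$ boosts are considered.} This leaves two derivatives to spare when \eqref{green} is applied. With this convention in all sums, let
\[
|\phi|_n:=\sum_{|I|\le n}\omega^{p(I)}|\Gamma^I\phi|,\qquad |\p\phi|_n:=\sum_\alpha|\p_\alpha\phi|_n .
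\]
The definition and the Leibniz rule give
\begin{equation}\label{leib}
\omega|\p\phi|_n\le|\phi|_{n+1},\qquad |\phi\psi|_n\lesssim\sum_{j+k=n}|\phi|_j|\psi|_k .
\end{equation}
Since $[\p_t,L_a]=\p_a$ and $[\p_b,L_a]=\delta_{ab}\p_t$, moving a translation to the front of a word keeps the number of translations and creates no boosts. Hence
\begin{equation}\label{comm}
|\phi|_{n+1}\lesssim\sum_{|I|\le N-2}|L^I\phi|+\sum_{|I|\le n}\omega^{p(I)+1}|\p\Gamma^I\phi| .
\end{equation}
Moreover $\Gamma^I=\sum_{p(I)\le|\gamma|\le|I|}c_\gamma\p^\gamma$, where $\gamma\in\mathbb N^4$ and $c_\gamma(t,x)$ is a homogeneous polynomial of degree $|\gamma|-p(I)$. As $\omega=1+r$ at $t=0$, we have
\begin{equation}\label{init}
|\phi|_n\lesssim\sum_{|\gamma|\le n}\jx^{|\gamma|}|\p^\gamma\phi|\qquad\text{at }t=0 .
\end{equation}

Let $\mathscr G$ be the set of $1$-Lipschitz functions $h:\R^3\to[0,\infty)$. We define
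\[
\|\phi\|_\K^2:=\sup_{h\in\mathscr G}\int_{\R^3}|\phi(h(x),x)|^2\dd x,\qquad
\|\phi\|_\W^2:=\sup_{h\in\mathscr G}\int_{\R^3}(1-|\nabla h|)\,|\phi(h(x),x)|^2\dd x .
\]
Taking $h$ constant shows that
\begin{equation}\label{flat}
\sup_{t\ge0}\|\phi(t)\|\le\|\phi\|_\W\le\|\phi\|_\K .
\end{equation}
Taking $h=(r+\sigma)_+$ with $\sigma\in\R$ shows that
\[
\|q^{-\frac34}\phi\|_{L^2L^2}^2=\int_\R(1+|\sigma|)^{-\frac32}\int_{r+\sigma\ge0}|\phi(r+\sigma,x)|^2\dd x\dd\sigma\le4\|\phi\|_\K^2 .
\]
Since $\rho^{-1}q^{-1/2}\le\tau^{-3/4}q^{-3/4}$, the Cauchy-Schwarz inequality in $t$ gives
\begin{equation}\label{ghost}
\|\rho^{-1}q^{-\frac12}\phi\|_{L^1L^2}\lesssim\|\phi\|_\K .
\end{equation}

\subsection{Energy estimates for wave and Klein-Gordon equations}

\begin{lem}\label{energy}
Let $m\in\{0,1\}$ and $\mu=\tau^{-\delta}\omega^\kappa$ with $\delta,\kappa\ge0$. If $\phi$ is smooth and $-\Box\phi+m\phi=F$, then
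\[
\|\mu\,\p\phi\|_\W+m\|\mu\phi\|_\K\lesssim\big\|\mu\,(|\p\phi|+m|\phi|)(0)\big\|+\|\mu F\|_{L^1L^2}.
\]
\end{lem}

\begin{proof}
Let $e=|\p\phi|^2+m\phi^2$. The weight $\mu$ is locally Lipschitz and $\p_t\mu+|\nabla\mu|\le0$ almost everywhere. Therefore
\[
\p_t(\mu^2e)-2\nabla\cdot(\mu^2\p_t\phi\nabla\phi)\le2\mu^2F\,\p_t\phi .
\]
Fix $T>0$ and let $h\in\mathscr G$ satisfy $h\le(T-r)_+$. We integrate over $\{r<T,\ 0<t<h(x)\}$. The term on the graph of $h$ is the integral of $\mu^2(e+2\p_t\phi\nabla\phi\cdot\nabla h)$, so
\[
\int_{r<T}\mu^2\big((1-|\nabla h|)|\p\phi|^2+m\phi^2\big)\Big|_{t=h(x)}\dd x\le\|\mu e^{\frac12}(0)\|^2+2\iint_{t+r<T}\mu^2|F\,\p_t\phi|\dd x\dd t .
\]
Let $M_T^2<\infty$ be the supremum of the left side over all such $h$. The choice $h=\min(t,(T-r)_+)$ shows that $\|\mu\p_t\phi(t)\|_{L^2(r<T-t)}\le M_T$. Hence $M_T^2\le\|\mu e^{1/2}(0)\|^2+2M_T\|\mu F\|_{L^1L^2}$, and so
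\[
M_T\le\|\mu e^{\frac12}(0)\|+2\|\mu F\|_{L^1L^2}.
\]
For a general $h\in\mathscr G$, apply this bound to $\min(h,(T-r)_+)$ and let $T\to\infty$.
\end{proof}

\subsection{$L^2$ estimate for the wave equation}

\begin{lem}\label{div}
Let $\phi,A^\alpha,B\in\mathscr C$ satisfy $-\Box\phi=\p_\alpha A^\alpha+B$. Then
\[
\|\phi\|_\W\lesssim\big\||\phi|_1(0)\big\|+\|\omega A(0)\|+\|A\|_{L^1L^2}+\|B\|_{L^1L^{6/5}} .
\]
\end{lem}

\begin{proof}
Define smooth functions $\psi^\alpha$, all vanishing at $t=0$, by
\begin{align*}
-\Box\psi^0&=A^0,&\p_t\psi^0(0)&=\phi(0),\\
-\Box\psi^a&=A^a+\p_a\Delta^{-1}B,&\p_t\psi^a(0)&=\p_a\Delta^{-1}(\p_t\phi-A^0)(0).
\end{align*}
The function $\p_\alpha\psi^\alpha$ solves the same equation as $\phi$. At $t=0$ it equals $\phi(0)$, and since $\p_t^2\psi^0(0)=A^0(0)$, its time derivative equals $\p_t\phi(0)$. Thus $\phi=\p_\alpha\psi^\alpha$.

The Sobolev and Hardy inequalities $\|g\|_{L^6}+\|r^{-1}g\|\lesssim\|\nabla g\|$ give, by duality,
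\[
\|\nabla\Delta^{-1}f\|\lesssim\min\big(\|f\|_{L^{6/5}},\|rf\|\big),\qquad f\in C_0^\infty(\R^3).
\]
Apply Lemma \ref{energy} with $m=0$ and $\mu=1$ to each $\psi^\alpha$. Use the first of these two bounds for $B$ and the second for the data.
\end{proof}

\subsection{Sobolev inequality}

\begin{lem}\label{sob}
Let $\kappa\ge0$ and let $\phi$ be smooth. At every point of $[0,\infty)\times\R^3$,
\[
\rho^{\frac32}\omega^\kappa|\phi|\lesssim\big\|\omega^\kappa|\phi|_2\big\|_\K,\qquad \rho\,q^{\frac12}\omega^\kappa|\phi|\lesssim\big\|\omega^\kappa|\phi|_2\big\|_\W .
\]
\end{lem}

\begin{proof}
Fix $(t_0,x_0)$, and let the subscript $0$ denote values at this point. Put $R=2\omega_0-1$, so that $t_0+R=r_0+q_0\sim\rho_0$. Define
\[
s^2=(t_0+R)^2-r_0^2=q_0(q_0+2r_0)\sim q_0\rho_0,\qquad H(x)=\sqrt{s^2+|x|^2},\qquad h=(H-R)_+ .
\]
Then $h\in\mathscr G$ and $h(x_0)=t_0$. Write $x_0=r_0\theta$ with $|\theta|=1$, and consider the outward half ball
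\[
D=\{x:\ |x-x_0|<\rho_0,\ (x-x_0)\cdot\theta>0\}.
\]
On $D$ we have $|x|\ge r_0$, and both $H$ and $|x|-H$ increase with $|x|$. Hence, on the graph of $h$ over $D$,
\begin{equation}\label{onD}
h=H-R,\qquad H\sim\rho_0,\qquad\omega\ge\omega_0\ge\frac R2,\qquad1-|\nabla h|=\frac{s^2}{H(H+|x|)}\sim\frac{q_0}{\rho_0}.
\end{equation}
Let $\tilde\phi(x)=\phi(h(x),x)$. On $D$,
\[
H\,\p_a\tilde\phi(x)=\big((L_a+R\p_a)\phi\big)(h(x),x).
\]
We apply this identity twice and use $|\nabla H|\le1$ and \eqref{onD}. This gives $\rho_0^j|\nabla^j\tilde\phi(x)|\lesssim|\phi|_2(h(x),x)$ for $j\le2$. The embedding $H^2\subset L^\infty$ on the unit half ball, rescaled to $D$, now yields
\[
\rho_0^3\,\omega_0^{2\kappa}|\phi(t_0,x_0)|^2\lesssim\int_D\big(\omega^\kappa|\phi|_2\big)^2(h(x),x)\dd x .
\]
This proves the first inequality. For the second, multiply by $q_0/\rho_0$ and use the last relation in \eqref{onD}.
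\end{proof}

\section{Global existence}\label{s3}

\subsection{Iteration setting}

For $u,v\in\mathscr C$, not necessarily solutions, define
\begin{align*}
\|u\|_X&:=\sum_{|\gamma|\le N+1}\|\jx^{|\gamma|}\p^\gamma u(0)\|+\big\|\omega|\Box u|_{N-1}+\tau^{-\frac14}\omega|\Box u|_N\big\|_{L^1L^2}+\sum_{|I|\le N-2}\|L^Iu\|_\W,\\
\|v\|_Y&:=\sum_{|\gamma|\le N+1}\|\jx^{N+1}\p^\gamma v(0)\|+\big\|\omega|{-\Box v}+v|_N\big\|_{L^1L^2}.
\end{align*}

\begin{lem}\label{lin}
For $u,v\in\mathscr C$,
\begin{align}
\big\||u|_N\big\|_\W+\big\|\tau^{-\frac14}|u|_{N+1}\big\|_\W+\sup\rho\,q^{\frac12}|u|_{N-4}&\lesssim\|u\|_X,\label{linu}\\
\big\|\omega|v|_N\big\|_\K+\big\||v|_{N+1}\big\|_\W+\sup\rho^{\frac32}\omega|v|_{N-4}&\lesssim\|v\|_Y.\label{linv}
\end{align}
\end{lem}

\begin{proof}
We apply Lemma \ref{energy} with $\kappa=p(I)+1$ to
\begin{itemize}
\item $\Gamma^Iu$ for $|I|\le N-1$, with $m=0$ and $\delta=0$;
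\item $\Gamma^Iu$ for $|I|\le N$, with $m=0$ and $\delta=\frac14$;
\item $\Gamma^Iv$ for $|I|\le N$, with $m=1$ and $\delta=0$.
\end{itemize}
The initial terms are bounded by \eqref{init}, and the source terms are part of the norms. With \eqref{comm}, this bounds the first two terms of \eqref{linu} and of \eqref{linv}.

If $|I|\le N-4$, then $\omega^{p(I)}|\Gamma^I\phi|_2\le|\phi|_{N-2}$. The pointwise bounds therefore follow from Lemma \ref{sob}, applied to $\Gamma^Iu$ with $\kappa=p(I)$ and to $\Gamma^Iv$ with $\kappa=p(I)+1$.
\end{proof}

\subsection{The bilinear estimate}

For $u,v\in\mathscr C$, let $F_u,F_v$ be the bilinear expressions in \eqref{sys}. Let $\mathcal B(u,v):=(U,V)\in\mathscr C\times\mathscr C$ be the solution of
\[
-\Box U=F_u,\qquad-\Box V+V=F_v
\]
with zero Cauchy data at $t=0$.

\begin{prop}\label{bil}
If $u,v\in\mathscr C$ have finite norms, then $\|U\|_X+\|V\|_Y\lesssim\|u\|_X\|v\|_Y$. If $P_0^\alpha=P_1^{\alpha\beta}=0$ for all $\alpha,\beta$, then also $\|\omega|F_u|_N\|_{L^1L^2}\lesssim\|u\|_X\|v\|_Y$.
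\end{prop}

\begin{proof}
We may assume that $\|u\|_X=\|v\|_Y=1$. Put
\[
G:=\rho^{-\frac32}|u|_{N+1}+\rho^{-1}q^{-\frac12}\omega|v|_N .
\]
By \eqref{linu} and \eqref{flat}, the first term is $O(\tau^{-5/4})$ in $L^2(\R^3)$. The second is bounded in $L^1L^2$ by \eqref{linv} and \eqref{ghost}, and at $t=0$ by \eqref{flat}. Thus
\begin{equation}\label{G}
\|G\|_{L^1L^2}+\|G(0)\|\lesssim1 .
\end{equation}
If $j+k\le N+2$, then one of $j,k$ is at most $N-4$, because $N\ge9$. Applying the pointwise bound of Lemma \ref{lin} to that factor, we get
\begin{equation}\label{prod}
\omega|u|_j|v|_k\lesssim G\qquad\text{for }j\le N+1,\quad k\le N,\quad j+k\le N+2 .
\end{equation}
We now estimate in turn the three kinds of terms in the norms.

\medskip
{\bf Step 1.} The source terms. By \eqref{leib},
\[
|F_v|_N\lesssim\sum_{j+k=N}|u|_{j+1}|v|_k,\qquad|F_u|_n\lesssim\sum_{j+k=n}|u|_{j+1}\big(|v|_k+|\p v|_k\big)\quad(n\le N).
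\]
Since $|\p v|_k\le|v|_{k+1}$, all these products are covered by \eqref{prod} except $|u|_1|\p v|_N$, which occurs only for $n=N$. For this one, \eqref{leib} and \eqref{linu} give $\omega|u|_1|\p v|_N\lesssim\tau^{-1}|v|_{N+1}$. Hence
\[
\omega|F_v|_N+\omega|F_u|_{N-1}\lesssim G,\qquad\tau^{-\frac14}\omega|F_u|_N\lesssim G+\tau^{-\frac54}|v|_{N+1}.
\]
Both right sides are bounded in $L^1L^2$, by \eqref{G}, \eqref{linv} and \eqref{flat}. If $F_u$ does not contain $\p v$, the exceptional product is absent and $\omega|F_u|_N\lesssim G$. This proves the second assertion.

\medskip
{\bf Step 2.} The initial terms. Let $|\gamma|\le N+1$. By the equations and the vanishing of the Cauchy data, $\p^\gamma U(0)$ and $\p^\gamma V(0)$ are linear combinations of derivatives of $F_u$ and $F_v$ of order at most $N-1$. They are therefore linear combinations of products $\p^{\gamma_1}u(0)\,\p^{\gamma_2}v(0)$ with $|\gamma_1|+|\gamma_2|\le N+1$. Put the weight $\jx^{N+1}$ on $\p^{\gamma_2}v(0)$, and apply $H^2(\R^3)\subset L^\infty(\R^3)$ to the factor with fewer derivatives. This gives
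\begin{equation}\label{jet}
\|\jx^{N+1}\p^\gamma U(0)\|+\|\jx^{N+1}\p^\gamma V(0)\|\lesssim1 .
\end{equation}

\medskip
{\bf Step 3.} The terms $\|L^IU\|_\W$, $|I|\le N-2$. The function $-\Box L^IU=L^IF_u$ is a linear combination of products $\phi\psi$, where
\[
\phi=\Gamma^{I_1}u,\qquad\psi=\Gamma^{I_2}v,\qquad|I_1|,|I_2|\le N-1,\qquad|I_1|+|I_2|\le N,
\]
and each word has at most $N-2$ boosts. By \eqref{green}, $\phi\psi=\p_\alpha A^\alpha+B$ with
\[
A^\alpha=\phi\,\p^\alpha\psi-\psi\,\p^\alpha\phi,\qquad B=\phi\,\Gamma^{I_2}(-\Box v+v)+\psi\,\Gamma^{I_1}\Box u .
\]
By \eqref{prod} we have $\omega|A|\lesssim G$, so \eqref{G} gives $\|A\|_{L^1L^2}+\|\omega A(0)\|\lesssim1$.

By Lemma \ref{lin} and \eqref{flat}, $\phi(t)$ and $\psi(t)$ are bounded in $H^1(\R^3)\subset L^3(\R^3)$, uniformly in $t$. H\"older's inequality and the definition of the norms give
\[
\|B\|_{L^1L^{6/5}}\le\|\phi\|_{L^\infty L^3}\big\||{-\Box v}+v|_{N-1}\big\|_{L^1L^2}+\|\psi\|_{L^\infty L^3}\big\||\Box u|_{N-1}\big\|_{L^1L^2}\lesssim1 .
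\]
Finally, $\||L^IU|_1(0)\|\lesssim1$ by \eqref{init} and \eqref{jet}. We sum over the products and apply Lemma \ref{div} to obtain $\|L^IU\|_\W\lesssim1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

For $z=(u,v)$ write $\|z\|_Z=\|u\|_X+\|v\|_Y$. For data $d=(u_0,u_1,v_0,v_1)$, let $\|d\|_D$ be the left side of \eqref{small} with $\lambda=0$.

Suppose first that $d\in C_0^\infty$, and let $Sd\in\mathscr C\times\mathscr C$ be the solution of the homogeneous linear system with data $d$. Its source terms vanish. Its initial terms are bounded by $C\|d\|_D$, as one sees on replacing $\p_t^2$ by $\Delta$ or $\Delta-1$. The remaining terms of the $X$ norm are then bounded by \eqref{init} and Lemma \ref{div} with $A=B=0$. With Proposition \ref{bil}, we obtain a constant $C_0$ such that
\[
\|Sd\|_Z\le C_0\|d\|_D,\qquad\|\mathcal B(u,v)\|_Z\le C_0\|u\|_X\|v\|_Y .
\]

Now let $d$ be any data with $\|d\|_D\le\epsilon<\epsilon_0:=(3C_0)^{-2}$. Cutting off and mollifying, we find $d^n\in C_0^\infty$ with $\|d^n-d\|_D\le2^{-n}\epsilon$ for $n\ge0$. (The $j$-th derivatives of a cut-off $\chi(x/M)$ are $O(\jx^{-j})$, uniformly in $M\ge1$.) Define $z^n=(u^n,v^n)\in\mathscr C\times\mathscr C$ by
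\[
z^0=0,\qquad z^{n+1}=Sd^n+\mathcal B(u^n,v^n).
\]
Since $\|z^{n+1}\|_Z\le2C_0\epsilon+C_0\|z^n\|_Z^2$, induction gives $\|z^n\|_Z\le3C_0\epsilon$. By bilinearity, for $n\ge1$,
\[
\|z^{n+1}-z^n\|_Z\le3C_02^{-n}\epsilon+\tfrac13\|z^n-z^{n-1}\|_Z .
\]
Hence $\sum_n\|z^{n+1}-z^n\|_Z<\infty$.

By Lemma \ref{lin} and \eqref{flat}, $z^n$ converges in $C([0,T];H^{N+1})\cap C^1([0,T];H^N)$ for every $T$. Since $H^N$ is an algebra, the nonlinearities converge in $C([0,T];H^N)$. The limit $(u,v)$ is thus a global solution of \eqref{sys} with data $d$. The pointwise bounds of Lemma \ref{lin} hold uniformly in $n$, and in the limit they give
\[
|u|\lesssim\epsilon\,\rho^{-1}q^{-\frac12},\qquad|v|\lesssim\epsilon\,\rho^{-\frac32}.
\]
This proves Theorem \ref{thm1}.\hfill$\square$

\section{Scattering results}\label{s4}

\noindent\textit{Proof of Theorem \ref{thm2}.} We apply Proposition \ref{bil} to $(u^n,v^n)$ and pass to the limit on each interval $[0,T]$. This gives
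\[
\int_0^\infty\big(\|F_u(t)\|_{H^{N-1}}+\|F_v(t)\|_{H^N}\big)\dd t\lesssim\epsilon^2 .
\]
If $P_0^\alpha=P_1^{\alpha\beta}=0$, the same bound holds with $\|F_u(t)\|_{H^N}$ in place of $\|F_u(t)\|_{H^{N-1}}$.

Let $(w,F,m,l)$ stand for $(u,F_u,0,N-1)$ or $(v,F_v,1,N)$, or in the special case for $(u,F_u,0,N)$. Put $\vec w=(w,\p_tw)$. The propagator $\mathcal S(t)$ of $-\Box+m$ preserves the norm
\[
\|(w_0,w_1)\|_{m,l}:=\big(\|\nabla w_0\|_{H^l}^2+m\|w_0\|_{H^l}^2+\|w_1\|_{H^l}^2\big)^{\frac12}.
\]
This norm is equivalent to that of ${\bf H}_l$ if $m=0$, and to that of ${\bf H}^l$ if $m=1$. The integral in
\[
\vec w_0^{\,*}:=\vec w(0)+\int_0^\infty\mathcal S(-t')\big(0,F(t')\big)\dd t'
\]
therefore converges in that space. By Duhamel's formula,
\[
\|\vec w(t)-\mathcal S(t)\vec w_0^{\,*}\|_{m,l}\le\int_t^\infty\|F(t')\|_{H^l}\dd t'\longrightarrow0\qquad\text{as }t\to\infty .
\]
This proves Theorem \ref{thm2}.\hfill$\square$

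\end{document}
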